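\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\R}{\check R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\newcommand{\sch}{\mathsf s}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Tor}{\operatorname{Tor}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Elliptic quantization of the space of conformal blocks on the sphere.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a discrete connection built from the elliptic face weights of $gl(N)$ and two reflecting walls. Its quasiclassical limit is the Knizhnik-Zamolodchikov connection in genus zero. For every positive integer level we give explicit equations of an invariant subbundle. We prove that its rank is given by the Verlinde formula, for all integrable highest weights and every deformation parameter of infinite order on the elliptic curve. For vector representations the subbundle is irreducible. Subbundles of different levels can be multiplied. This gives a flat noncommutative deformation of the anticanonical ring of a moduli space of parabolic bundles on the projective line.
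\end{abstract}

\maketitle

\section{Introduction}

In the Wess-Zumino-Witten (WZW) model of $sl(N)$ at level $\ell$, conformal blocks on the Riemann sphere have an elementary description. Place irreducible modules $L_{\la_1},\dots,L_{\la_s}$ of level at most $\ell$ at distinct points $x_1,\dots,x_s\in\C$. Let $\theta$ be the highest root. The space of conformal blocks is
\begin{equation}\label{W}
W(x)=\Big\{\xi\in(L_{\la_1}\T\dots\T L_{\la_s})^{sl(N)}\ \Big|\ \Big(\sum_i x_ie_\theta^{(i)}\Big)^{\ell+1}\xi=0\Big\},
\end{equation}
see \cite{FSV}. These spaces have three basic properties. They are preserved by the Knizhnik-Zamolodchikov (KZ) equations
\begin{equation}\label{KZ}
(N+\ell)\,\partial_{x_i}\Psi=\sum_{j\ne i}\frac{\Omega_{ij}}{x_i-x_j}\Psi ,
\end{equation}
where $\Omega$ is the Casimir tensor. Their dimension is given by the Verlinde formula \cite{TUY}, \cite{B}. Finally, they are the spaces of sections of line bundles on moduli of parabolic bundles \cite{P}, \cite{LS}, so blocks of different levels can be multiplied.

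Mukhin and Varchenko \cite{MV1} quantized the first property. They deformed the equation in \eqref{W} using the Yangian, and proved that the deformed spaces are preserved by the rational qKZ connection of \cite{FR}. These spaces were studied further for $sl(2)$ in \cite{MV2} and at level one in \cite{RTVZ}. Quantum conformal blocks were defined as coinvariants in \cite{EF}, \cite{EK}. Conformal blocks for elliptic R-matrices have been studied as deformations of the theory in genus one, see \cite{FV}, \cite{FWZ}.

In this paper we quantize all three properties at once, and we do so with elliptic R-matrices, although the curve is the sphere. The sphere appears as the quotient of an elliptic curve by $\pm1$, with coordinate $x=\wp(t)$.

The connection is a boundary qKZ connection. It acts on the span of standard tableaux of a rectangle with $N$ rows, and the reflections in both walls act trivially. When the step is $N+\ell$, we define the space of quantized conformal blocks by
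$$
e(u+\ell)\cdots e(u+1)\,e(u)\,\xi=0\qquad\text{for all }u,
$$
where $e(u)$ is a block of the double row monodromy matrix. We prove the following.

\begin{itemize}
\item These spaces are preserved by the connection (Theorem~\ref{inv}).
\item Their dimension is the Verlinde number for all highest weights of level at most $\ell$, and for vector representations they form an irreducible bundle (Theorem~\ref{verlinde}). The parameter $\hbar$ is any complex number of infinite order on the curve. It is neither formal nor small.
\item They are multiplicative in the level and form a graded algebra (Theorem~\ref{ring}).
\item As $\hbar\to0$, the connection tends to \eqref{KZ} and the spaces tend to \eqref{W}. The algebra is a flat deformation of an anticanonical ring of a moduli space of parabolic bundles on $\mathbb P^1$, with an explicit elliptic Poisson bracket (Theorem~\ref{limit}).
\end{itemize}

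The rational connection of \cite{MV1} on invariants is a degenerate case of the one studied here.

The dimension is computed without passing to the classical limit. The orbit of a point under the connection is Zariski dense in a power of the elliptic curve, so the dimension cannot jump at that point. This makes conformal blocks an exact functor on modules over the degenerate affine Hecke algebra. The resulting additive function is then shown to vanish on the fusion ideal.

The ingredients of the connection are known. The face weights are those of Jimbo, Miwa and Okado \cite{JMO}. Double row monodromy matrices were introduced in \cite{S}, and in \cite{BPO} for face models. Boundary qKZ equations are due to Cherednik \cite{C1}; for elliptic face models they appear in \cite{MW}, \cite{Q}. Fusion by Hecke modules goes back to \cite{D}, \cite{C2}. Elliptic deformations of objects on $\mathbb P^1$ by means of a reflection occur in the work of Rains \cite{R} and of Ormerod and Rains \cite{OR}. Our algebras are analogues of the Feigin-Odesskii algebras \cite{FO}, which quantize moduli of bundles on the elliptic curve itself. To our knowledge, the elliptic subbundles and their algebra are new. We treat type $A$ only.

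\section{The elliptic qKZ connection}

\subsection{The Lie algebra $gl(N)$.}
Fix integers $N\ge2$, $\ell\ge1$ and put $p=N+\ell$. By a \emph{diagram} we mean a Young diagram with at most $N$ rows. It is the highest weight of an irreducible $gl(N)$ module $L_\la$. We have $\theta=(1,0,\dots,0,-1)$ and $e_\theta=e_{1N}$.

For a skew shape $\mu/\la$ with $n$ boxes, let $M_\la^\mu$ be the space with basis $v_T$ labelled by its standard tableaux, and let $M^\mu=M^\mu_\emptyset$. Let $c_i(T)$ be the content of the box containing $i$. We also regard $c_i$ as a diagonal operator. Let $T_i$ be obtained from $T$ by exchanging $i$ and $i+1$, and put $v_{T_i}=0$ if $T_i$ is not standard. Young's formulas
$$
P_iv_T=\frac1d\,v_T+\frac{d+1}d\,v_{T_i},\qquad d=c_{i+1}(T)-c_i(T),
$$
make $M_\la^\mu$ an $S_n$ module whose Frobenius character is the skew Schur function $\sch_{\mu/\la}$. For a diagram $\mu$, the space $M^\mu$ is the space of singular vectors of weight $\mu$ in $(\C^N)^{\T n}$. Cutting tableaux after a fixed number of boxes gives $M_\la^\mu=\bigoplus_\nu M_\la^\nu\T M_\nu^\mu$. Adding columns of height $N$ to both $\la$ and $\mu$ does not change $M_\la^\mu$.

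Let $\se_j,\sh_j$ be the elementary and complete symmetric functions. Let $P_\ell$ be the set of diagrams with at most $N-1$ rows and at most $\ell$ columns. The \emph{fusion ring} is the quotient of the ring of symmetric functions by the relations
$$
\se_N=1,\qquad \se_j=0\quad(j>N),\qquad \sh_{\ell+1}=\dots=\sh_{p-1}=0 .
$$
It has the basis $\sch_\la$, $\la\in P_\ell$. Let $V_\ell(f)$ be the coefficient of $\sch_\emptyset$ in the image of $f$. The Verlinde formula says that $\dim W(x)=V_\ell(\sch_{\la_1}\cdots\sch_{\la_s})$, see \cite{G}, \cite{B}.

\subsection{The face weights.}
Let $\vartheta$ be the odd theta function of the lattice $\Lambda_0=\Z+\tau\Z$, with $\vartheta'(0)=1$. Let $\hbar$ have infinite order in $\C/\Lambda_0$. Put
$$
[u]=\vartheta(\hbar u)/\hbar,\qquad \Lambda=\Lambda_0/\hbar,\qquad E=\C/\Lambda .
$$
Thus $\Z\cap\Lambda=0$. Define operators on $M_\la^\mu$ by
\begin{equation}\label{R}
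\R_i(u)v_T=\frac{[d+u][1]}{[d][1+u]}\,v_T+\frac{[u][d+1]}{[1+u][d]}\,v_{T_i}.
\end{equation}
At $\hbar=0$ we have $[u]=u$ and $\R_i(u)=(1+uP_i)/(1+u)$.

\begin{lemma}\label{YB}
We have $\R_i(0)=1$, $\R_i(u)\R_i(-u)=1$, and
$$
\R_i(u)\R_{i+1}(u+v)\R_i(v)=\R_{i+1}(v)\R_i(u+v)\R_{i+1}(u).
$$
If $\omega\in\Lambda$ and $[u+\omega]=\mathrm{const}\cdot e^{\beta u}[u]$, then
\begin{equation}\label{per}
e^{\beta}\R_i(u+\omega)=e^{-\beta c_i}\R_i(u)e^{\beta c_{i+1}}=e^{\beta c_{i+1}}\R_i(u)e^{-\beta c_i}.
\end{equation}
\end{lemma}

\begin{proof}
Take three boxes with distinct contents and allow all six orderings. Then the relations are those of \cite{JMO}. Three consecutive boxes of a standard tableau have distinct contents. Because of the factor $[d+1]$, the orderings in which a box of content $c+1$ precedes a box of content $c$ span an invariant subspace. Hence the standard orderings span a subquotient, and the relations hold on it. Formula \eqref{per} is read off from \eqref{R}.
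\end{proof}

In particular, $\R_i(u)$ is regular and invertible if $u\pm1\notin\Lambda$.

Let $W_n$ be the affine Weyl group of type $C_n$. It acts on $\C^n$ and is generated by the transpositions $s_1,\dots,s_{n-1}$ and the reflections
$$
s_0:z_1\mapsto-z_1,\qquad s_n:z_n\mapsto p-z_n .
$$
Put $R_{s_i}(z)=\R_i(z_{i+1}-z_i)$ for $0<i<n$, and $R_{s_0}=R_{s_n}=1$. We use $s_0$ only if $\la=\emptyset$, and $s_n$ only if $\mu$ is a rectangle. In these cases $\R_1(u)$, respectively $\R_{n-1}(u)$, is diagonal, which gives the Coxeter relations of order four. So the rule $R_{ww'}(z)=R_w(w'z)R_{w'}(z)$ defines $R_w(z)$ for all $w$ in the group generated by the allowed reflections. This group acts on meromorphic $M_\la^\mu$-valued functions by
$$
(\sigma_wf)(wz)=R_w(z)f(z).
$$

\subsection{The Hecke algebra $H_n$.}\label{hecke}
The degenerate affine Hecke algebra $H_n$ is generated by the group $S_n$, with Coxeter generators $g_i$, and commuting elements $z_1,\dots,z_n$. The relations are $z_{i+1}g_i=g_iz_i+1$ and $z_jg_i=g_iz_j$ for $j\ne i,i+1$. We identify left and right modules by the anti-involution fixing the generators.

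Modules denoted by capital Latin letters are finite dimensional. A \emph{weight} is a joint eigenvalue of the $z_j$. We write $X\circ Y$ for the induction product, $X[c]$ for the module with all $z_j$ shifted by $c$, and $\ch X$ for the Frobenius character of $X$ as an $S_n$ module.

For a skew shape $\kappa$, let $S^\kappa(u)$ be the module given by $g_i=P_i$ and $z_i=u+c_i$. The module $S^{(k)}(u)$ is called a \emph{row} and $S^{(1^k)}(u)$ a \emph{column}. We use the following standard facts, see \cite{Z}, \cite{Ro}, \cite{L}, \cite{Ra}, \cite{K}.

\begin{itemize}
\item The modules $S^\kappa(u)$ and $S^{(k)}(u)\circ S^{(k)}(u)$ are simple.
\item Simple modules are self-dual, and $(X\circ Y)^*\simeq Y^*\circ X^*$.
\item The Grothendieck ring is commutative, and is spanned by products of rows.
\end{itemize}

A point $z\in\C^n$ is \emph{tame} if $z_i-z_j+1\notin\Lambda\setminus\{0\}$ for all $i\ne j$. A module is tame if its weights are. Let $O$ be a finite $S_n$-stable set of tame points. Let $\cP_\la^\mu$ be the space of germs at $O$ of holomorphic $M_\la^\mu$-valued functions. Let $z_j$ act on it by multiplication, and put
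\begin{equation}\label{g}
g_i=\frac1{z_i-z_{i+1}}\big((1+z_i-z_{i+1})\sigma_{s_i}-1\big).
\end{equation}
This is the usual expression of $g_i$ through the intertwiners \cite{L}, so the relations of $H_n$ hold. The operators \eqref{g} preserve holomorphic germs, because $\R_i(0)=1$ and $O$ is tame. For a tame module $X$ with weights in $O$, define
$$
F(X)_\la^\mu=X\T_{H_n}\cP_\la^\mu,\qquad F(X)^\mu=F(X)^\mu_\emptyset .
$$

\begin{lemma}\label{tor}
Let $\cS$ be the space of germs at $O$ of sections of a holomorphic vector bundle. Suppose that $H_n$ acts on $\cS$, commuting with symmetric germs, and that the $z_j$ act by multiplication. Then $\Tor_j^{H_n}(X,\cS)=0$ for $j>0$ and all $X$ with weights in $O$. If $X$ and $\cS$ depend holomorphically on parameters, then the spaces $X\T_{H_n}\cS$ form a holomorphic vector bundle.
\end{lemma}

\begin{proof}
This is the Auslander-Buchsbaum argument. We may assume that $O$ is one orbit. Since $\operatorname{gr}H_n=\C[z]\rtimes S_n$, the global dimension of $H_n$ is at most $n$. Let $f_1,\dots,f_n$ be the elementary symmetric polynomials minus their values on $O$. They are central, are nilpotent on $X$, and form a regular sequence on $\cS$. If $\Tor_j(X,\cS)\ne0$, then $f_1$ has a kernel on it, so $\Tor_{j+1}(X,\cS/f_1\cS)\ne0$. After $n$ steps we obtain a nonzero $\Tor_{j+n}$. Hence $j=0$.

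If there are parameters $t$, replace $H_n$ by $H_n[t]$ and add the parameters to the regular sequence. Extend the centre of $H_n[t]$ to the ring of germs. The resulting algebra is finite over a noetherian local ring, and the vanishing of $\Tor$ shows that $\cS$ is projective over it. So $\cS$ is the image of an idempotent matrix. Then $X\T_{H_n}\cS$ is the image of a holomorphic family of idempotents on a sum of copies of $X$.
\end{proof}

\begin{lemma}\label{F}
The functor $F$ is exact on tame modules, and
\begin{equation}\label{dim}
\dim F(X)_\la^\mu=\langle\ch X,\sch_{\mu/\la}\rangle .
\end{equation}
We have $F(X[c])=F(X)$. If $X\circ Y$ is tame, then $F(X\circ Y)_\la^\mu=\bigoplus_\nu F(X)_\la^\nu\T F(Y)_\nu^\mu$.
\end{lemma}

\begin{proof}
Exactness follows from Lemma~\ref{tor}. For fixed $X,\la,\mu$, the construction makes sense for all $\hbar$ outside a discrete subset of $\C\setminus\{0\}$. By Lemma~\ref{tor} the dimension does not depend on $\hbar$. At $\hbar=0$ the module $\cP_\la^\mu$ is induced from the $S_n$ module $M_\la^\mu$, so $F(X)_\la^\mu=X\T_{S_n}M_\la^\mu$. This gives \eqref{dim}. The other claims hold because $\R_i$ depends only on $z_i-z_{i+1}$ and only on the boxes $i,i+1$.
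\end{proof}

For tame modules $Y_1,\dots,Y_r$ put
$$
F(Y_1,\dots,Y_r)_\la^\mu=\bigoplus F(Y_1)_\la^{\nu_1}\T F(Y_2)_{\nu_1}^{\nu_2}\T\dots\T F(Y_r)_{\nu_{r-1}}^\mu .
$$
This is the tensor product of $Y_1\boxtimes\dots\boxtimes Y_r$ with a space of germs, taken over a product of Hecke algebras. A complex number is regarded as an $H_1$ module, so $F(z_1,\dots,z_n)^\mu=M^\mu$ for every $z\in\C^n$.

We use three \emph{moves}. A \emph{crossing} interchanges two neighbouring modules. The \emph{left reflection} twists the $H_k$ module $Y_1$ by the automorphism $z_j\mapsto-z_{k+1-j}$, $g_j\mapsto g_{k-j}$. The \emph{right reflection} twists the $H_k$ module $Y_r$ by $z_j\mapsto p-z_{k+1-j}$, $g_j\mapsto g_{k-j}$.

Each move corresponds to an element $w$ of the Weyl group. By \eqref{g}, $\sigma_w$ conjugates one product of Hecke algebras to the other. The matrix $R_w$ is a product of matrices $\R$. For a crossing their arguments are $y'-y$, where $y,y'$ are coordinates of weights of the two modules. For the reflections they are $y+y'$ and $p-y-y'$, where $y,y'$ are two coordinates of a weight of the reflected module. If no argument lies in $\pm1+\Lambda$, then $\sigma_w$ induces an isomorphism of the spaces $F$.

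\emph{Moves commute with homomorphisms of modules, and a composition of moves depends only on the product of the elements $w$.} The \emph{left loop} of $Y_i$ consists of crossing $Y_i$ to the left end, reflecting it, and crossing it back. The \emph{right loop} is defined in the same way.

\subsection{The elliptic qKZ connection.}
Let $n=mN$ and $\rho=(m^N)$. The operators $R_w(z)$, $w\in W_n$, form a discrete flat connection on $\C^n$ with fiber $M^\rho$.

To include arbitrary highest weights, let $\la_1,\dots,\la_s\in P_\ell$ with $\sum|\la_i|=n$. We say that $u_1,\dots,u_s$ are \emph{in general position} if none of the numbers $2u_i$ and $u_i\pm u_j$, $i\ne j$, lies in $\Z+\Lambda$. Put
$$
X_\la(u)=S^{\la_1}(u_1)\circ\dots\circ S^{\la_s}(u_s).
$$
By Lemma~\ref{F}, the space $F(X_\la(u))^\rho$ does not depend on $u$ and has the dimension of $(L_{\la_1}\T\dots\T L_{\la_s})^{sl(N)}$. The \emph{qKZ operator} $K_i(u)$ on this space is the right loop of the $i$-th factor followed by its left loop. It corresponds to the shift $u_i\mapsto u_i-p$. These shifts commute in $W_n$, so the operators $K_i$ define a discrete flat connection.

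Let $\nu$ be a diagram with $n$ boxes, and let $\nu^+$ be obtained by adding a box to its first row. The left loop of a point $u$ around $z_1,\dots,z_n$ is the operator
$$
\mathcal T(u)=\R_n(z_n+u)\cdots\R_1(z_1+u)\,\R_1(u-z_1)\cdots\R_n(u-z_n)
$$
on $M^{\nu^+}$. Decompose $M^{\nu^+}=\bigoplus_\eta M^\eta$ according to the position of the last box. Let
$$
e(u):M^\nu\to M^{\nu+\theta}
$$
be the corresponding block of $\mathcal T(u)$. It is zero if $\nu+\theta$ is not a diagram. The \emph{space of quantized conformal blocks} of level $\ell$ is
\begin{equation}\label{C}
C(z)=\{\xi\in M^\rho\ |\ e(u+\ell)\cdots e(u+1)e(u)\,\xi=0\ \text{ identically in }u\}.
\end{equation}
The loop commutes with $\sigma_{s_1},\dots,\sigma_{s_{n-1}}$, so $e(u)$ is a homomorphism of $H_n$ modules for generic $u$. Therefore the same equations define a subspace $C(X)\subset F(X)^\rho$ for every tame $X$. We write $C_\ell$ when the level varies.

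\begin{thm}\label{inv}
For every $z\in\C^n$ we have $C(s_0z)=C(z)=C(s_nz)$. If $0<i<n$ and $z_{i+1}-z_i\pm1\notin\Lambda$, then $\R_i(z_{i+1}-z_i)C(z)=C(s_iz)$.
\end{thm}

Put $\Gamma=p\Z+\Lambda$. A point $z$ is \emph{admissible} if
$$
z_i-z_j+1\notin\Gamma\setminus\{0\},\qquad z_i+z_j\pm1\notin\Gamma\qquad\text{for all }i\ne j .
$$
A module is admissible if its weights are. For example, $X_\la(u)$ is admissible for $u$ in general position. Rows and columns with fewer than $p$ boxes are admissible for generic $u$, and longer rows never are.

An \emph{invariant subbundle} is a meromorphic map $\cS$ from $\C^n$ to a Grassmannian of $M^\rho$ such that
$$
\cS(wz)=R_w(z)\cS(z),\qquad \cS(z_1,\dots,z_j+\omega,\dots,z_n)=e^{-\beta c_j}\cS(z)
$$
for generic $z$, all $w\in W_n$, and $\omega,\beta$ as in \eqref{per}. The second condition says that $\cS$ descends to $E^n$.

\begin{thm}\label{verlinde}
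{\rm(i)} The functor $X\mapsto C(X)$ is exact on admissible modules, and
$$
\dim C(X)=V_\ell(\ch X).
$$

{\rm(ii)} For $\la_1,\dots,\la_s\in P_\ell$ and $u$ in general position, $C(X_\la(u))$ has the dimension of the space \eqref{W} of WZW conformal blocks, and
$$
K_i(u)\,C(X_\la(u))=C(X_\la(u_1,\dots,u_i-p,\dots,u_s)).
$$

{\rm(iii)} The spaces $C(z)$ at admissible points are the fibers of an invariant subbundle. It contains no invariant subbundles other than zero and itself.
\end{thm}

Let $\rho'=(m'^N)$. Concatenation of tableaux gives a map $M^\rho\T M^{\rho'}\to M^{\rho+\rho'}$, and hence a map $F(X)^\rho\T F(X')^{\rho'}\to F(X\circ X'[c])^{\rho+\rho'}$.

Fix integers $r\ge1$ and $b_1,\dots,b_s\in\{1,\dots,N-1\}$ with $N\mid r\sum b_i$. Fix $u$ in general position. Let $X_d$ be the module $X_\la(u)$ in which $\la_i$ is the rectangle with $b_i$ rows and $dr$ columns. Put
$$
\cA_0=\C,\qquad\cA_d=C_{2dr}(X_d),\qquad \cA=\bigoplus_{d\ge0}\cA_d .
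$$

\begin{thm}\label{ring}
{\rm(i)} Let $X$ and $X'$ be admissible for the levels $\ell$ and $\ell'$, and let $X\circ X'[\ell/2]$ be tame. Then concatenation maps $C_\ell(X)\T C_{\ell'}(X')$ to $C_{\ell+\ell'}(X\circ X'[\ell/2])$.

{\rm(ii)} These maps make $\cA$ an associative graded algebra.
\end{thm}

Let $\cA^{cl}$ be the direct sum of the spaces \eqref{W} with the same levels and highest weights as in $\cA$, with the Cartan product in each tensor factor. By \cite{P}, \cite{LS}, this is the ring of sections of the powers of a line bundle on a moduli stack. The stack parametrizes $SL(N)$ bundles on $\mathbb P^1$ with a point of the Grassmannian corresponding to $b_i$ chosen in the fiber over each $x_i$. The line bundle is $r/N$ times the anticanonical class.

Let $\zeta=\vartheta'/\vartheta$. Let $\wp$ be the Weierstrass function of $\Lambda_0$, and let $J_\alpha$ be an orthonormal basis of $sl(N)$ for the trace form.

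\begin{thm}\label{limit}
Fix $t_1,\dots,t_s$ such that none of $2t_i$ and $t_i\pm t_j$, $i\neq j$, lies in $\Lambda_0$. Put $u_i=t_i/\hbar$ and $x_i=\wp(t_i)$. Let $\hbar\to0$, avoiding a countable set. Then $F(X_\la(u))^\rho$ tends to $(L_{\la_1}\T\dots\T L_{\la_s})^{sl(N)}$, and the following holds.

{\rm(i)} There are scalar functions $\gamma_i(t)$ such that
$$
K_i=1-\hbar\,\wp'(t_i)\sum_{j\ne i}\frac{\Omega_{ij}}{x_i-x_j}+\hbar\gamma_i+O(\hbar^2).
$$
Since $K_i$ shifts $t_i$ by $-p\hbar$, the limit connection is \eqref{KZ}, up to scalar terms.

{\rm(ii)} The space $C(X_\la(u))$ tends to $W(x)$.

{\rm(iii)} The algebra $\cA$ is a flat deformation of $\cA^{cl}$, with Poisson bracket
$$
\{f,g\}=\sum_{i\ne j}\zeta(t_j-t_i)\sum_\alpha\big(J_\alpha^{(i)}f\big)\big(J_\alpha^{(j)}g\big).
$$
\end{thm}

The four theorems are proved in Sections~\ref{pinv}, \ref{pver}, \ref{pring} and \ref{plim}.

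{\bf Remark.} Replace $[u]$ by $u$, and shift all points, including $u$, by $c\to\infty$. The factors $\R$ that depend on sums become permutations. The $K_i$ become the rational qKZ operators with step $-p$. Up to a scalar factor, $e(u)$ becomes the Yangian series $T_{N1}(u)$. Its leading coefficient on singular vectors is the operator used in \cite{MV1}.

{\bf Remark.} For $N=2$ and $s\ge5$ the moduli space is birational to $(\mathbb P^1)^s/SL(2)$. In coordinates $y_i$ on the factors, the bracket is a constant multiple of
$$
\sum_{i<j}\zeta(t_i-t_j)(y_i-y_j)^2\,\partial_{y_i}\wedge\partial_{y_j}.
$$
Its residue at $t_1=t_2$ does not vanish on cross-ratios. So $\cA$ is noncommutative for generic parameters.

\subsection{The auxiliary modules.}
Fix $k>\ell$. Put
$$
A(u)=S^{(k)}(u),\qquad B(u)=S^{(k^{N-1})}(u),\qquad\nu_a=(k^N)+a\theta .
$$

\begin{lemma}\label{U}
For $0\le j<k$, the module $A(u)\circ B(u+N-1+j)$ has a submodule $U_j$ with $\ch U_j=\sum_{0\le a\le j}\sch_{\nu_a}$. The quotient has character $\sum_{j<a\le k}\sch_{\nu_a}$.
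\end{lemma}

\begin{proof}
Let $\kappa=((k+j)^{N-1},k)/(j^{N-1})$ and $U_j=S^\kappa(u+N-1)$. The shape $\kappa$ is a rectangle with a row beneath it. The tableaux in which the rectangle is filled first span a copy of $B(u+N-1+j)\boxtimes A(u)$. So the simple module $U_j$ is a quotient of $B\circ A$. By duality it is a submodule of $A\circ B$. The characters are given by the Pieri rule, after rotating $\kappa$ by $180^\circ$.
\end{proof}

By \eqref{dim},
$$
F(z_1,\dots,z_n,A(u))^{\rho+(k)}=\bigoplus_{0\le a\le\min(k,m)}M^{\rho+a\theta}\T F(A)_{\rho+a\theta}^{\rho+(k)},
$$
and the last factors are lines. Restricting the left loop of $A(u)$ to the summand $a=0$, we get maps
$$
e_{k,a}(u):M^\rho\to M^{\rho+a\theta},
$$
meromorphic in $u$ for every fixed $z$. Let $D^k(z)\subset M^\rho$ be the common kernel of the maps $e_{k,a}(u)$ for all $a>\ell$ and all generic $u$.

\begin{lemma}\label{fact}
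We have $e_{k,k}(u)=c(u)\,e(u+k-1)\cdots e(u+1)e(u)$, where $c(u)$ is a nonzero function independent of $z$. In particular, $D^{\ell+1}(z)=C(z)$.
\end{lemma}

\begin{proof}
The strips $(\rho+(k))/\rho$ and $(\rho+(k))/(\rho+k\theta)$ are single rows, each with one tableau. So $e_{k,k}$ is a block of the matrix $R_w$ of the loop.

Factor the loop as follows. Apply $\mathcal T$ to the auxiliary point next to $z_n$. Then move the reflected point to the right, past the auxiliary points not yet reflected. Do this $k$ times.

Each application of $\mathcal T$ moves at most one box of the diagram filled by $1,\dots,n$. To pass from $\rho$ to $\rho+k\theta$, each one must move a box from row $N$ to row $1$. These steps contribute $e(u),\dots,e(u+k-1)$.

After such a step the reflected point carries a box of row $N$. By induction, the unreflected points carry boxes of row $1$. The position to which the reflected point then moves is never touched again, and in the end it must carry a box of row $N$. Hence only the off-diagonal entries of \eqref{R} contribute to these crossings. They have $d\ge2$, so they are nonzero, and they do not depend on $z$.
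\end{proof}

The left reflection sends $A(u)$ to $A(\bar u)$, where $\bar u=1-k-u$. The right reflection sends $B(u+N-1)$ to $B(p-k-u)$. Since $p=N+\ell$, we have
\begin{equation}\label{res}
B(p-k-u)=B(\bar u+N-1+\ell).
\end{equation}
This is where the resonance condition enters. Before the reflections the product of the two modules contains $U_0$. After them it contains $U_\ell$. Let $Q$ be the quotient by $U_\ell$.

By \eqref{dim}, $F(U_0)_\la^\mu$ is a line if $\mu=\la+\nu_0$, and is zero for all other diagrams $\mu$. So $F(z_1,\dots,z_n,U_0)^{\rho+\nu_0}=M^\rho$. For $0\le j\le n$ and generic $u$, define
$$
\Phi_j(u):M^\rho\to F(z_1,\dots,z_j,Q,z_{j+1},\dots,z_n)^{\rho+\nu_0}
$$
as the composition of four steps.
\begin{enumerate}
\item Cross $U_0$ from the right end to the place after $z_j$.
\item Include $U_0$ in $A(u)\circ B(u+N-1)$.
\item Apply the left loop of $A$ and the right loop of $B$.
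\item Project onto $Q$.
\end{enumerate}

\begin{lemma}\label{cut}
For every $z$ and $j$, the space $D^k(z)$ is the common kernel of the maps $\Phi_j(u)$.
\end{lemma}

\begin{proof}
By the properties of moves, $\Phi_j$ is $\Phi_n$ followed by invertible crossings of $Q$. So let $j=n$.

In $F(z_1,\dots,z_n,A,B)^{\rho+\nu_0}$ the diagram between $A$ and $B$ can only be $\rho+(k)$, and $B$ contributes a line. The right reflection of $B$ acts on this line by a nonzero scalar. Thus step 3 has components proportional to $e_{k,a}(u)$.

The complement of $\rho+a\theta$ in the rectangle $\rho+\nu_0$ has Schur function $\sch_{\nu_a}$. By \eqref{dim} and Lemma~\ref{U}, the kernel of step 4 is the sum of the summands with $a\le\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{inv}.}\label{pinv}
We prove the theorem for $D^k(z)$, for every $k>\ell$.

The left loop of $A$ commutes with $s_0,\dots,s_{n-1}$ in the Weyl group. These reflections preserve the summands $M^{\rho+a\theta}$. This proves all claims except the one for $s_n$.

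Consider the right loop of the point $z_n$ around the auxiliary modules. It corresponds to the element $z_n\mapsto p-z_n$, which fixes all other coordinates. For generic $u$ it is invertible, and it commutes with steps 2, 3 and 4 of $\Phi_n(u)$.

On the source of $\Phi_n(u)$ this loop acts through $F(z_n,U_0)_\eta^{\rho+\nu_0}$. Here $\eta$ can only be $\rho$ without its corner box, and this space is a line. So the loop acts on the source by a nonzero scalar. Therefore $\Phi_n(u)$ has the same kernel at $z$ and at $s_nz$. By Lemma~\ref{cut}, $D^k(s_nz)=D^k(z)$. \qed

\subsection{Invariant subbundles.}

\begin{lemma}\label{dense}
Let $Z\subsetneq\C^n$ be a closed analytic subset, periodic under $\Lambda^n$. Suppose that $z\in Z$ implies $s_iz\in Z$ whenever $R_{s_i}$ is regular and invertible at $z$, for $i=0,\dots,n$. Then $Z$ contains no admissible point.
\end{lemma}

\begin{proof}
The shift $z_i\mapsto z_i-p$ is the right loop of $z_i$ followed by its left loop. It uses the matrices $\R$ with arguments
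$$
z_j-z_i\quad(j>i),\qquad p-z_i-z_j\quad(j\ne i),\qquad z_j-z_i+p\quad(j<i).
$$
Let $z\in Z$ be admissible, and let $0\le a_1\le\dots\le a_n$ be integers. Shift the last coordinate $a_n$ times, then the previous one $a_{n-1}$ times, and so on. Each argument that occurs is either $z_j-z_i+cp$ with $c\in\Z\setminus\{0\}$, or $-z_i-z_j+cp$ with $c\in\Z$. None of these lies in $\pm1+\Lambda$. So $z-p(a_1,\dots,a_n)\in Z$.

The point $p$ has infinite order in $E$, and a proper analytic subset of $E$ is finite. Varying $a_n$, we see that $Z$ contains the whole line in the last direction through each of these points. Then we vary $a_{n-1}$, and so on. We get $Z=\C^n$, a contradiction.
\end{proof}

\begin{lemma}\label{add}
An invariant subbundle $\cS$ is holomorphic near every admissible point. On admissible modules, $S(X)=X\T_{H_n}\cS$ is an exact subfunctor of $F(X)^\rho$. There is a linear functional $\phi$ on the degree $n$ part of $\Z[\sh_1,\dots,\sh_{p-1}]$ such that $\dim S(X)=\phi(\ch X)$.
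\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{dense}, applied to the indeterminacy locus of $\cS$. The operators \eqref{g} preserve both the meromorphic sections of $\cS$ and the holomorphic germs. So the holomorphic germs of $\cS$ form an $H_n$ submodule of $\cP^\rho$. Lemma~\ref{tor}, applied to $\cS$ and to the quotient bundle, gives the second claim.

Consider a product of rows $S^{(k_1)}(u_1)\circ\dots\circ S^{(k_r)}(u_r)$ with all $k_i<p$. It is admissible for $u$ outside countably many complex hyperplanes, and this set of $u$ is path connected. By Lemma~\ref{tor}, the dimension of $S$ on the product does not depend on the admissible point $u$. By exactness it does not depend on the order of the factors. Call it $\phi(\sh_{k_1}\cdots\sh_{k_r})$.

The class of an admissible module is a combination of products of rows with the same central characters. These products are admissible too. The formula for $\dim S(X)$ follows by additivity.
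\end{proof}

\begin{lemma}\label{eq}
For $k>\ell$, the spaces $C(z)\cap D^k(z)$ at admissible points are the fibers of an invariant subbundle $\cS^k$. For admissible $X$, the space $X\T_{H_n}\cS^k$ is the common kernel on $F(X)^\rho$ of the maps $e_{\ell+1,\ell+1}(u)$ and $e_{k,a}(u)$, $a>\ell$.
\end{lemma}

\begin{proof}
After clearing denominators, $C(z)\cap D^k(z)$ is the common kernel of a family of entire matrix functions of $z$. So its generic value is a meromorphic map $\cS^k$, and the locus $Z$ where its dimension is larger is analytic.

By \eqref{per}, replacing $z_j$ by $z_j+\omega$ conjugates each equation by $e^{-\beta c_j}$, up to a scalar. Together with Section~\ref{pinv}, this shows that $\cS^k$ is invariant and that Lemma~\ref{dense} applies to $Z$.

Near an admissible orbit, finitely many of the equations cut out $\cS^k$. They form a homomorphism of $H_n$ modules of constant rank. Its image and cokernel are vector bundles. By Lemma~\ref{tor}, tensoring with $X$ preserves its kernel. This holds for every sufficiently large finite set of equations.
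\end{proof}

\subsection{Proof of Theorem~\ref{verlinde}.}\label{pver}
First we show that a row of length $\ell+1$ carries no conformal blocks.

\begin{lemma}\label{null}
Let $k=\ell+1$, let $Y$ be tame, and let $v$ be generic. Then $C(Y\circ A(v))=0$.
\end{lemma}

\begin{proof}
We have $F(Y,A(v))^\rho=F(Y)^\eta\T F(A)_\eta^\rho$, where $\eta$ is $\rho$ without $k$ boxes of its last row. If $m<k$, this space is zero and there is nothing to prove. Let $\xi$ be a nonzero vector in it. We show that $e_{k,k}(u)\xi\ne0$ for generic $u$, by letting $u\to v$.

The left loop of $A(u)$ begins with its crossing with $A(v)$. By \eqref{g}, this crossing is induced by a nonzero homomorphism $A(v)\circ A(u)\to A(u)\circ A(v)$, rational in $u$. Its leading Laurent coefficient at $u=v$ is a nonzero endomorphism of the simple module $A(v)\circ A(v)$, hence a scalar. So, after rescaling, the first crossing tends to the identity.

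All the remaining moves are regular at $u=v$. Next comes the left loop of $A$ around $Y$. It is an automorphism of $F(Y)^\eta\T F(A)_\eta^\rho$.

The last move is a crossing of two rows, in generic relative position, in the shape $(\rho+(k))/\eta$. We need its matrix entry from the tableau that fills row $N$ first to the tableau that fills row $1$ first. The crossing is a product of $k^2$ matrices $\R$, and $k^2$ transpositions are needed. So the entry is a product of off-diagonal entries of \eqref{R} with $d\ge2$. It is nonzero.
\end{proof}

Let $\cS$ be an invariant subbundle contained in $\cS^{\ell+1}$, and let $\phi$ be its functional. By Lemma~\ref{eq}, $S(X)\subset C(X)$. We claim that
\begin{equation}\label{phi}
\phi=\varepsilon V_\ell,\qquad\varepsilon=\phi(\se_N^m)\in\{0,1\}.
\end{equation}

Put $\mathcal R=\Z[\sh_1,\dots,\sh_{p-1}]=\Z[\se_1,\dots,\se_{p-1}]$. Below, $f$ is a monomial in $\sh_1,\dots,\sh_{p-1}$ of the appropriate degree. It is the character of a product of rows at generic points.

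By Lemma~\ref{null}, $\phi(\sh_{\ell+1}f)=0$. Let $\ell+1<j<p$. A row of length $j$ is a quotient of a product of rows of lengths $j-\ell-1$ and $\ell+1$ with the same central character. By exactness,
$$
0\le\phi(\sh_jf)\le\phi(\sh_{j-\ell-1}\sh_{\ell+1}f)=0 .
$$
Let $N<j<p$. By \eqref{dim}, $F$ vanishes on a column of height $j$, so $\phi(\se_jf)=0$. Thus $\phi$ vanishes on the degree $n$ part of the ideal
$$
I=(\se_{N+1},\dots,\se_{p-1},\sh_{\ell+1},\dots,\sh_{p-1})\subset\mathcal R .
$$

The ring $\mathcal R/(I,\se_N)$ is the cohomology ring of the Grassmannian $Gr(N-1,p-1)$. It has the basis $\sch_\la$, $\la\in P_\ell$. By induction on the degree, every $g\in\mathcal R$ of degree $n$ satisfies
$$
g\equiv\sum_{\la\in P_\ell}n_\la\,\sch_\la\,\se_N^{(n-|\la|)/N}\pmod I,
$$
where only $\la$ with $N\mid n-|\la|$ and $|\la|\le n$ occur. Putting $\se_N=1$, we get $n_\emptyset=V_\ell(g)$.

The function $\sch_\la\se_N^j$ is the character of an admissible product of $S^\la(u)$ and $j$ columns. By \eqref{dim}, the space $F(\,\cdot\,)^\rho$ of this product is zero for $\la\ne\emptyset$, and is a line for $\la=\emptyset$. This proves \eqref{phi}.

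Now take $\cS=\cS^k$, and let $X$ be a generic product of $m$ columns of height $N$. By \eqref{dim}, $F(X)^{\rho+a\theta}=0$ for $a>0$. So all the equations hold on the line $F(X)^\rho$, and $\varepsilon=1$.

For $k=\ell+1$, Lemmas~\ref{add} and \ref{eq} now give (i). Part (ii) follows from (i) and Theorem~\ref{inv}, since the moves composing $K_i$ preserve germs of sections of $\cS^{\ell+1}$. The rank of $\cS$ is $\phi(\sh_1^n)=\varepsilon V_\ell(\sh_1^n)$, which gives (iii). \qed

\medskip
The proof also shows that all the $\cS^k$ have the same rank. Hence
\begin{equation}\label{allk}
C(z)\subset D^k(z)\qquad\text{for all $k>\ell$ and all admissible }z .
\end{equation}

\subsection{Proof of Theorem~\ref{ring}.}\label{pring}
Vectors of $C_\ell(X)$ and $C_{\ell'}(X')$ are represented by germs of sections of the bundles of conformal blocks. So it is enough to prove (i) for generic points $z\in\C^n$ and $z'\in\C^{n'}$.

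Let $\xi\in C_\ell(z)$, $\xi'\in C_{\ell'}(z')$ and $k=\ell+\ell'+1$. By \eqref{allk}, $\xi\in D_\ell^k(z)$ and $\xi'\in D^k_{\ell'}(z')$. Consider the point $(z,z'+\ell/2)$ at level $\ell+\ell'$. We apply to $\xi\T\xi'$ the map $\Phi_n(u)$, which places the auxiliary modules between the two groups of points.

Step 1 involves only $\xi'$. After step 2, the diagram between $A$ and $B$ is $\rho+(k)$. Both loops keep this diagram fixed, so they act independently.

The left loop of $A$ acts on $\xi$. Since $\xi\in D_\ell^k(z)$, the diagram before $A$ becomes $\rho+a\theta$ with $a\le\ell$.

The right wall $(N+\ell+\ell')/2$ is the right wall of level $\ell'$ shifted by $\ell/2$. Remove the columns of $\rho$ and shift back by $\ell/2$. Then step 1 and the right loop of $B$ are those that occur in $\Phi_0\,\xi'$ at level $\ell'$. By Lemma~\ref{cut}, $\Phi_0\,\xi'=0$. By \eqref{dim} and Lemma~\ref{U}, this means that the diagram after $B$ is $\rho+\nu_b$ with $b\le\ell'$.

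It remains to see that $F(Q)_{\rho+a\theta}^{\rho+\nu_b}=0$. Here $\ch Q=\sch_{\nu_k}$. By \eqref{dim}, the dimension of this space is the multiplicity of the $sl(N)$ module $L_{b\theta}$ in $L_{a\theta}\T L_{k\theta}$. These modules are self-dual, so it equals the multiplicity of $L_{k\theta}$ in $L_{a\theta}\T L_{b\theta}$. It is zero because $a+b<k$. By Lemmas~\ref{cut} and \ref{fact}, this proves (i).

For (ii), part (i) maps $\cA_d\T\cA_{d'}$ to $C_{2(d+d')r}(X_d\circ X_{d'}[dr])$. Use crossings to place the $i$-th factor of $X_{d'}[dr]$ immediately after the $i$-th factor of $X_d$. Only factors with different indices cross, so these moves are defined. They preserve conformal blocks. Then apply, for each $i$, the homomorphism
$$
S^{((dr)^{b_i})}(u_i)\circ S^{((d'r)^{b_i})}(u_i+dr)\to S^{(((d+d')r)^{b_i})}(u_i)
$$
given by concatenation of tableaux. The result lies in $\cA_{d+d'}$, and we define it to be the product.

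Concatenation is associative. Moves commute with homomorphisms, and their composition depends only on the permutation. Hence the product is associative. \qed

\subsection{Proof of Theorem~\ref{limit}.}\label{plim}
The spaces $F(S^{\la_i}(u_i))=F(S^{\la_i}(0))$ form holomorphic bundles near $\hbar=0$. For bounded $u$ we have $[u]=u+O(\hbar^2)$. So, modulo $\hbar^2$, these spaces are constant. So are the concatenation maps, and the maps induced by homomorphisms of modules with bounded weights. Schur-Weyl duality identifies the limit of $F(X_\la(u))^\rho$ with the space of invariants.

For $t\notin\Lambda_0$ and bounded $y$, formula \eqref{R} gives
\begin{equation}\label{exp}
\R_i(t/\hbar+y)=P_i\big(1+\hbar\,\zeta(t)(P_i-1)\big)+O(\hbar^2).
\end{equation}
We also use the identity
\begin{equation}\label{wp}
\zeta(t-t')+\zeta(t+t')=2\zeta(t)+\frac{\wp'(t)}{\wp(t)-\wp(t')}.
\end{equation}

The sum of the transpositions between the $i$-th and the $j$-th factor is $\Omega_{ij}$ plus a scalar. The sum of the transpositions inside one factor is a scalar. By \eqref{exp}, the term of order $\hbar$ in $K_i$ is
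$$
-\sum_{j\ne i}\big(\zeta(t_i-t_j)+\zeta(t_i+t_j)\big)\Omega_{ij}
$$
plus a scalar. Since $\sum_{j\ne i}\Omega_{ij}$ is a scalar on invariants, \eqref{wp} gives (i).

In the same way, for generic $v$,
$$
\mathcal T(v/\hbar)=1+\hbar\sum_i\big(\zeta(v-t_i)+\zeta(v+t_i)\big)\Omega_{i0}+\hbar\cdot\text{scalar}+O(\hbar^2),
$$
where $0$ denotes the auxiliary factor $\C^N$ with basis $\epsilon_1,\dots,\epsilon_N$. The summand $M^\nu\subset M^{\nu^+}$ consists of the vectors $\xi\T\epsilon_1$. The component in $M^{\nu+\theta}$ is, up to a nonzero constant, the coefficient of $\epsilon_N$. That coefficient in $\Omega_{i0}(\xi\T\epsilon_1)$ is $e_\theta^{(i)}\xi$. Since $\sum_ie_\theta^{(i)}$ kills singular vectors, \eqref{wp} gives
$$
e(v/\hbar)=\hbar\,\mathrm{const}\cdot\wp'(v)\sum_i\frac{e_\theta^{(i)}}{\wp(v)-x_i}+O(\hbar^2)
$$
with a nonzero constant.

The equations \eqref{C} depend holomorphically on $\hbar$. So, for small $\hbar$ outside a countable set, the spaces $C(X_\la(u))$ are the fibers of a holomorphic subbundle, which extends to $\hbar=0$. Its fiber at $0$ is killed by $\big(\sum_ie_\theta^{(i)}/(x-x_i)\big)^{\ell+1}$ for all $x$. The leading term at $x=\infty$ is the equation in \eqref{W}. So the fiber lies in $W(x)$. By Theorem~\ref{verlinde} the dimensions are equal, which proves (ii).

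By (ii) and Theorem~\ref{ring}, the germs of sections of these subbundles form a graded algebra over the ring of convergent series in $\hbar$. It is free in each degree, and its reduction modulo $\hbar$ is $\cA^{cl}$ as a graded space.

At $\hbar=0$, concatenation of closed tableaux is a multiple of the tensor product of invariants, and the homomorphisms of rectangles are multiples of the Cartan products. This follows in both cases from multiplicity one. The constants are nonzero and form a $2$-cocycle on the semigroup $\Z_{\ge0}$. Such a cocycle is a coboundary, so we remove it by rescaling the $\cA_d$. Then the reduction is $\cA^{cl}$ as an algebra.

Modulo $\hbar^2$, only the crossings alter this product. By \eqref{exp}, the product of $f\in\cA_d$ and $g\in\cA_{d'}$ is
$$
fg+\hbar\sum_{i<j}\zeta(t_i-t_j)\Big(\sum_\alpha\big(J_\alpha^{(j)}f\big)\big(J_\alpha^{(i)}g\big)+c_{ij}\,dd'\,fg\Big)+O(\hbar^2),
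$$
with constants $c_{ij}$. The scalar terms cancel in the commutator. This proves (iii). \qed

\end{document}
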